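\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On crepant resolutions of quotients of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a complex torus $T$, freely in codimension $2$ and preserving a volume form. We show that $T/G$ has a resolution with trivial canonical bundle if and only if every isotropy group is generated by junior elements. In that case, $T/G$ has a finite \'etale cover which is a product of a torus with copies of two explicit threefolds. Hence Calabi--Yau manifolds arise in this way only in dimension $3$, which settles a problem that Gachet had solved in dimension $4$. As an application, $c_2\cdot D^{n-2}>0$ holds for every nef and big divisor $D$ on a Calabi--Yau manifold of dimension $n\ge4$.
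\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a complex torus of dimension $n$ and let $G$ be a finite group of biholomorphic maps of $T$ preserving a nonzero holomorphic $n$-form. We assume that $G$ acts \emph{freely in codimension $2$}: the fixed locus of every $1\neq g\in G$ has codimension at least $3$. Our subject is the existence of a \emph{crepant resolution} of $T/G$, which here means a resolution with trivial canonical bundle. Of particular interest are resolutions that are \emph{Calabi--Yau manifolds}, that is, simply connected projective manifolds of dimension $n\ge3$ with trivial canonical bundle and without nonzero holomorphic $p$-forms for $0<p<n$.

Two examples are classical \cite{beauville,roanyau}. Put $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/7}$, embed $\ZZ[\zeta]$ in $\CC^3$ by $\zeta\mapsto(\zeta,\zeta^2,\zeta^4)$, and define
$$
X_3=(\CC/\ZZ[\omega])^3/\gen{\omega},\qquad X_7=(\CC^3/\ZZ[\zeta])/\gen{\zeta}.
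$$
Both threefolds have Calabi--Yau resolutions.

A linear map of finite order has \emph{type} $\frac1m(a_1,\dots,a_n)$ if its eigenvalues are the $e^{2\pi ia_j/m}$ with $0\le a_j<m$. Its \emph{age} is $\sum_j a_j/m$, and it is called \emph{junior} if the age is $1$. We apply these terms to the isotropy groups $G_x$ $(x\in T)$ through their action on the tangent space. We will prove the following.

\begin{thm}
For $T$ and $G$ as above, the following are equivalent:
\begin{enumerate}
\item[(a)] $T/G$ has a crepant resolution;
\item[(b)] every isotropy group $G_x$ is generated by junior elements;
\item[(c)] $T/G$ has a finite \'etale cover of the form $T_0\times X_3^{\,a}\times X_7^{\,b}$, where $T_0$ is a complex torus and $a,b\ge0$.
\end{enumerate}
\end{thm}

For $n=3$, Oguiso \cite{oguiso} showed that $X_3$ and $X_7$ are the only such quotients with a Calabi--Yau resolution; the threefolds that are not simply connected are treated in \cite{os}. Higher dimensions were taken up by Gachet \cite{gachet}, for abelian varieties $T$. With the help of computer calculations, she proved that there is no Calabi--Yau resolution if $n=4$, or if $G$ acts freely in codimension $3$. For arbitrary $n$, she showed that a Calabi--Yau resolution forces $T$ to be isogenous to a power of one of two elliptic curves, and she determined the possible isotropy groups. Whether examples exist for $n\ge5$ was left open, and I know of no later work that decides it. The Theorem gives the answer.

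\begin{cor}
\begin{enumerate}
\item[(a)] If $T/G$ has a simply connected crepant resolution, then $T/G\cong X_3^{\,a}\times X_7^{\,b}$. In particular, $T/G$ has no Calabi--Yau resolution if $n\ge4$.
\item[(b)] If $Y$ is a Calabi--Yau manifold of dimension $n\ge4$, then $c_2(Y)\cdot D^{n-2}>0$ for every nef and big divisor $D$ on $Y$.
\end{enumerate}
\end{cor}

The strategy is borrowed from Lorenz's work on the Cohen--Macaulay property of multiplicative invariants \cite{lorenz}. There, a property of the quotient is turned into a generation property of all isotropy groups at once. A minimal isotropy group acts fixed-point-freely on a lattice, and Zassenhaus's classification of such groups leads to a contradiction. In our setting, junior elements take the place of Lorenz's bireflections. Two further ingredients are needed:

\begin{itemize}
\item The minimal isotropy groups turn out to be cyclic. The critical ones occur in dimension $4$, where a Lefschetz formula rules them out (\S\ref{SS:four}).
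\item Two elements with disjoint fixed loci lie in no common isotropy group. Nevertheless, a suitable product of their powers has a fixed point (\S\ref{SS:sums}). This carries local information over to the whole group, in any dimension.
\end{itemize}

The proof uses neither a computer nor the results of \cite{gachet}. For Calabi--Yau resolutions of quotients of abelian varieties, the description of the isotropy groups in Proposition~\ref{SS:standard} is due to Gachet; we derive it from (b) alone.

Section~\ref{S:linear} contains preliminaries on finite linear groups. Section~\ref{S:tori} brings in the lattice and deals with the fixed-point-free case. The Theorem and the Corollary are proved in Section~\ref{S:crepant}, which ends with some examples.

\section{Finite Linear Groups}\label{S:linear}

\subsection{}\label{SS:notation}
Throughout, $V$ is a Hermitian vector space of dimension $n$. The \emph{support} of a unitary map $g$ is $[g]=(g-1)V=(V^g)^\perp$. The support $[H]$ of a group $H$ is the sum of the supports of its elements. The group is \emph{fixed-point-free} if no $1\ne g\in H$ has eigenvalue $1$.

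We call $g$ \emph{basic} if its eigenvalues on $[g]$ are $\omega,\omega,\omega$ or $\zeta,\zeta^2,\zeta^4$. A group is \emph{standard} if it is generated by basic elements with pairwise orthogonal supports; these supports are its \emph{blocks}. The following facts about a standard group are immediate.
\begin{itemize}
\item Its exponent divides $21$, and its junior elements are basic.
\item For each element $g$, both $\dim[g]$ and the multiplicity of the eigenvalue $\omega$ are divisible by $3$.
\item Two basic elements generate the same subgroup or have orthogonal supports.
\end{itemize}

We will also use a simple observation. If $g$ cyclically permutes $l\ge2$ independent subspaces of dimension $e$, then its eigenvalues include $e$ cosets of the group of $l$-th roots of unity.

\subsection{A necessary condition}\label{SS:necessary}
The next lemma is known \cite{itoreid,yamagishi,gachet}. We recall the argument, since we need it for analytic spaces.

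\begin{lem}
Let $H\le\operatorname{SU}(V)$ be finite and let $B\subseteq V$ be a ball centered at $0$. Suppose that $B/H$ has a resolution $Y$ to which the standard volume form extends without zeros. Then $H$ is generated by junior elements.
\end{lem}

\begin{proof}
Let $Z$ be the normalization of the main component of $Y\times_{B/H}B$; so $Z/H=Y$. Suppose that the pointwise stabilizer of a prime divisor $F\subseteq Z$ has order $r>1$. It is generated by an element $h$ that multiplies a local equation of $F$ by $e^{2\pi i/r}$. Say $h$ has type $\frac1r(a_1,\dots,a_n)$, with eigencoordinates $x_j$. The order of $x_j$ along $F$ is congruent to $a_j$ modulo $r$. Hence $dx_1\wedge\dots\wedge dx_n$ vanishes along $F$ to order at least $\sum a_j-1$. By hypothesis, this order is $r-1$. Since $\age h$ is a positive integer, $h$ is junior.

Let $N$ be the subgroup generated by the junior elements. Then $Z/N\to Y$ is unramified in codimension $1$, and so it is \'etale by purity. A resolution of quotient singularities preserves the fundamental group \cite[Theorem 7.8]{kollar}. Thus $Y$ is simply connected and $N=H$.
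\end{proof}

\subsection{Fixed-point-free groups}\label{SS:zassenhaus}
The Sylow subgroups of a finite fixed-point-free group are cyclic or generalized quaternion. By a theorem of Zassenhaus, such a group is solvable or has a normal subgroup isomorphic to $\SL_2(\FF_5)$. See \cite[\S18]{passman} for both facts.

\begin{lem}
Let $H$ be a finite fixed-point-free group all of whose abelian normal subgroups are central. Then $H$ is cyclic, or it has a normal subgroup isomorphic to $Q_8$ or $\SL_2(\FF_5)$.
\end{lem}

\begin{proof}
We may assume that $H$ is solvable; so its Fitting subgroup $F$ contains its own centralizer. If $F$ is abelian, it is central and $H=F$ is cyclic. Otherwise the Sylow $2$-subgroup of $F$ is generalized quaternion. Its order must be $8$, because the larger ones have a non-central characteristic cyclic subgroup.
\end{proof}

\section{Actions on Tori}\label{S:tori}

\subsection{}\label{SS:setup}
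From now on, $\Gamma$ is a discrete cocompact group of affine maps of $V$ with linear parts in $\operatorname{SU}(V)$. We let $\Lambda$ denote its lattice of translations and $G=\Gamma/\Lambda$ its group of linear parts; so $G$ acts by affine maps on $T=V/\Lambda$. Every quotient in the Introduction has the form $V/\Gamma$, where $\Gamma$ consists of all lifts to the universal cover, and the isotropy groups are those of $\Gamma$.

An element of $\Gamma$ has finite order if and only if it has a fixed point. The terms of \S\ref{SS:notation} are applied to such elements, and to finite subgroups of $\Gamma$, through their linear parts. We call $\Gamma$ \emph{admissible} if its isotropy groups are generated by junior elements and every non-identity element of finite order has a support of dimension at least $3$.

We record two consequences of the presence of $\Lambda$. First, if $g\in G$ does not have eigenvalue $1$, then
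\begin{equation}\label{E:fix}
|T^g|=|\det(1-g)|^2 .
\end{equation}
Second, $g\oplus\bar g$ has a rational characteristic polynomial. Therefore:
\begin{equation}\label{E:rational}
\begin{minipage}{0.82\textwidth}
If all eigenvalues of $g\in G$ have order $m\ge3$, then the multiplicities of $\lambda$ and $\bar\lambda$ add up to $2n/\phi(m)$, for each primitive $m$-th root of unity $\lambda$.
\end{minipage}
\end{equation}

\subsection{Restriction to a support}\label{SS:restriction}
Let $U\subseteq V$ be a complex subspace that is spanned over $\RR$ by lattice vectors; any sum of supports will do. Put
$$
\Gamma_U=\{\gamma\in\Gamma\mid \gamma v-v\in U\text{ for all }v\in V\}.
$$
This group contains every element of finite order with support in $U$. It acts on $V=U\oplus U^\perp$ through the first summand, and its action on $U$ is faithful, discrete and cocompact.

\begin{lem}
If $\Gamma$ is admissible, then so is $\Gamma_U$. Every finite subgroup of $\Gamma$ with support $U$ lies in an isotropy group of $\Gamma_U$, and this is an isotropy group of $\Gamma$ with support $U$.
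\end{lem}

\begin{proof}
The isotropy group of $u\in U$ in $\Gamma_U$ is the pointwise stabilizer of $u+U^\perp$ in $\Gamma$. Hence it is the isotropy group of a general point of $u+U^\perp$. The fixed locus of a finite group with support $U$ has this form.
\end{proof}

\subsection{Multiplication by scalars}\label{SS:scalars}
For an imaginary quadratic field $K\subseteq\CC$, put
$$
\Lambda(K)=\{v\in\QQ\Lambda\mid Kv\subseteq\QQ\Lambda\}.
$$
This is a $G$-stable vector space over $K$. If $g\in G$ stabilizes a $K$-subspace of $\Lambda(K)$, then the characteristic polynomial of $g$ on its complex span has coefficients in $K$. A complex line meets $\Lambda$ in rank at most $2$, and so
\begin{equation}\label{E:disjoint}
\Lambda(K)\cap\Lambda(K')=0\qquad(K\neq K').
\end{equation}

\begin{lem}
If $g\in G$ is basic of order $p$, then $[g]\cap\QQ\Lambda\subseteq\Lambda(\QQ(\sqrt{-p}))$. Basic elements of different orders have orthogonal supports.
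\end{lem}

\begin{proof}
On $[g]$, either $g$ is the scalar $\omega$ or $g+g^2+g^4$ is the scalar $(-1+\sqrt{-7})/2$. This proves the first assertion. If $h$ is basic of the other order, then $h-1$ maps $[g]\cap\QQ\Lambda$ to $0$, by \eqref{E:disjoint}. Thus $[g]\subseteq V^h$.
\end{proof}

\subsection{Sums of supports}\label{SS:sums}
The elements in the following lemma are not assumed to have a common fixed point.

\begin{lem}
Let $\gamma,\delta\in\Gamma$ be basic of the same order $p$, with linear parts $g,h$ and with $[g]\ne[h]$. Then some product $\gamma^a\delta^b$ has finite order and support $U=[g]+[h]$. For $p=3$, one can take $a=b=1$.
\end{lem}

\begin{proof}
All these products lie in $\Gamma_U$. So it suffices to find $a,b$ such that $g^ah^b$ fixes no nonzero vector of $U$.

Let $a,b$ be prime to $p$ and suppose that $g^ah^bv=v$ with $0\neq v\in U$. Then
$$
w=(h^b-1)v=(g^{-a}-1)v
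$$
is a nonzero vector of $I=[g]\cap[h]$. The orthogonal projections of $v$ to $[h]$ and to $[g]$ are $(h^b-1)^{-1}w$ and $(g^{-a}-1)^{-1}w$. They have the same inner product with every vector of $I$.

Replace each eigenvalue $e^{i\theta}$ of $g^a$ on $[g]$ by $\cot(\theta/2)$, and let $A_a$ be the restriction to $I$ of the resulting Hermitian form. Define $B_b$ from $h^b$ in the same way; note that $B_{-b}=-B_b$. Since $(e^{i\theta}-1)^{-1}=-\frac12-\frac i2\cot(\theta/2)$, the vector $w$ lies in the radical of $A_a+B_b$. Thus we may assume $I\ne0$, and we must make this form nondegenerate.

For $p=3$, the form $A_1+B_1$ is positive definite. For $p=7$, the identity $\cot\frac{\pi}7+\cot\frac{2\pi}7+\cot\frac{4\pi}7=\sqrt7$ gives
$$
A_1+A_2+A_4=B_1+B_2+B_4=\sqrt7\cdot\mathrm{Id}.
$$
If $\dim I=1$, it follows that some $A_a+B_b$ is nonzero. If $\dim I=2$, then $\det(A+B)-\det(A-B)$ is bilinear in $A$ and $B$. Its values at $(A_a,B_b)$ for $a,b\in\{1,2,4\}$ add up to $28$. So some $A_a+B_{\pm b}$ is nondegenerate.
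\end{proof}

\subsection{Fixed-point-free junior elements}\label{SS:list}
Lists of the following kind appear in \cite{kl} and \cite{gachet}. The last column of the table gives
$$
s(g)=\sum_{1\neq h\in\gen g}\frac1{\det(1-h)},
$$
with one term for each order of $h$, in decreasing order.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{type of }g&\tr g&s(g)\\ \hline
\frac14(1,1,1,1)&4i&-\frac12+\frac1{16}<0\\
\frac18(1,1,3,3)&2\sqrt{-2}&-2+\frac12+\frac1{16}<0\\
\frac1{12}(1,1,5,5)&2i&-4+2-\frac12+\frac29+\frac1{16}<0\\
\frac1{15}(1,2,4,8)&\frac12(1+\sqrt{-15})&-8+\frac45+\frac29<0\\
\frac1{16}(1,3,5,7)&\sqrt{-4-2\sqrt2}&0+2+\frac12+\frac1{16}=\frac{41}{16}\\
\frac1{20}(1,3,7,9)&\sqrt{-5}&-8+4+\frac45+\frac12+\frac1{16}<0\\
\frac1{24}(1,5,7,11)&\sqrt{-6}&-8+4+2+2+\frac12+\frac29+\frac1{16}=\frac{113}{144}
\end{array}
$$
To check this column, note that an element $h\in\gen g$ of order $k>1$ satisfies
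$$
\det(1-h)=(-1)^{\age h}\,\Phi_k(1)^{4/\phi(k)},
$$
where $\Phi_k$ is the cyclotomic polynomial. Elements of these seven types will be called \emph{exceptional}.

\begin{lem}
\begin{enumerate}
\item[(a)] Let $n\ge3$ and let $g\in G$ be junior with $\gen g$ fixed-point-free. Then $g$ is basic, exceptional, or of type $\frac16(1,1,1,1,1,1)$.
\item[(b)] If $G$ contains an exceptional element, then it contains no basic element. Any two exceptional elements of $G$ have the same order or have orders $4$ and $12$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $m$ be the order of $g$. Since $n\ge3$, we have $m\ge3$, and the case $m=6$ gives only the stated type. Assume $m\neq6$; so $\mu(m)/\phi(m)\le1/4$, where $\mu$ is the M\"obius function. By \eqref{E:rational}, the real part of $\tr g$ is $n\mu(m)/\phi(m)$. The inequality $1-\cos\theta\le\frac34\theta$ $(\theta\ge0)$ now yields
$$
n\left(1-\mu(m)/\phi(m)\right)\le 3\pi/2<4.72 .
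$$
Thus $n\le6$. If $n$ is odd, then so is $m$, because $-1\notin G$.

For $n=6$, the inequality leaves only $m=10$, and then \eqref{E:rational} gives $\age g\ge12/10$. For $n=5$, we have $m\in\{3,11\}$, and both values violate the inequality. For $n=3$, we have $m\in\{3,7,9\}$. Here \eqref{E:rational} gives the basic types for $m=3,7$, while for $m=9$ the sum $\sum a_j$ is $7$, $8$ or at least $12$.

For $n=4$, the possible $m$ and the least values of $\sum a_j$ allowed by \eqref{E:rational} are:
$$
\begin{array}{c|ccccccccccc}
m&3&4&5&8&10&12&15&16&20&24&30\\ \hline
\min\sum a_j&4&4&6&8&8&12&14&16&20&24&32
\end{array}
$$
The next value is $12$ for $m=10$ and $15$ for $m=15$. This leaves exactly the exceptional types.

(b) Let $g$ be exceptional of order $m\neq16$. The distinct $a_j$ form a subgroup of $(\ZZ/m)^*$, and so $\sum_j g^{a_j}$ is the scalar $\tr g$. Hence $\QQ\Lambda=\Lambda(K)$ for $K=\QQ(\tr g)$. By \eqref{E:disjoint} and Lemma~\ref{SS:scalars}, there is no basic element. Moreover, all traces of $G$ lie in $K$, which gives the assertion about orders.

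If $m=16$, then $\QQ\Lambda$ is an irreducible $\gen g$-module. A basic element would force $\QQ\Lambda=\Lambda(K)$ for some quadratic field $K$, whereas $\tr g$ has degree $4$.
\end{proof}

\subsection{Isolated fixed points in dimension four}\label{SS:four}

\begin{prop}
Let $\Gamma$ be admissible with $n=4$. If all isotropy groups are fixed-point-free, then they are all trivial.
\end{prop}

\begin{proof}
Let $H\neq1$ be an isotropy group. By Lemma~\ref{SS:list}, it is generated by exceptional elements. We first show that $H$ is cyclic.

The eigenvalues of an exceptional element $g$ lie on an arc shorter than a half circle. By \S\ref{SS:notation}, $g$ must stabilize each weight space of an abelian normal subgroup of $H$. So all abelian normal subgroups are central.

Suppose that $H$ is not cyclic. By Lemma~\ref{SS:zassenhaus}, it has a normal subgroup $Q\cong Q_8$ or $\SL_2(\FF_5)$. The Sylow $2$-subgroups of $H$ are then generalized quaternion, and so all $2$-elements have real trace. This excludes the exceptional elements of orders $4$, $8$ and $12$. It also shows that $C_H(Q)=\{\pm1\}\times M$ with $|M|$ odd. By \eqref{E:rational}, the odd part of $|H|$ divides $15$. Hence $M$ is cyclic, and therefore central.

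An element of order $5$ and determinant $1$ has four distinct eigenvalues, by \eqref{E:rational}. It cannot be central in the non-abelian group $H$. If $|M|=3$, then $Q\cong Q_8$ and $H/C_H(Q)$ is a $2$-group. Then $H$ normalizes a cyclic subgroup of order $4$ of $Q$, which is not central. Thus $M=1$, and $H/\{\pm1\}$ embeds in $\operatorname{Aut}Q\cong S_4$ or $S_5$. But then $H$ has no element of order $15$ or more, a contradiction.

So $H$ is cyclic. By Lemma~\ref{SS:list}(b), it is generated by a single exceptional element $g$. No product of one, two or three eigenvalues of $g$ equals $1$. Therefore,
$$
\frac1{|G|}\sum_{h\in G}\det(1-h)=\sum_{k=0}^4(-1)^k\dim\Big(\bigwedge\nolimits^kV\Big)^G=2 .
$$
The elements $h$ with $\det(1-h)\ne0$ are exactly the non-identity elements with a fixed point on $T$. For these, $\det(1-h)$ is real, and \eqref{E:fix} gives $\det(1-h)=|T^h|/\det(1-h)$. Collecting terms by fixed points, we obtain the holomorphic Lefschetz formula
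\begin{equation}\label{E:lefschetz}
\sum_x \frac{s(g_x)}{|G_x|}=2 .
\end{equation}
Here $x$ runs over the orbits with nontrivial isotropy and $g_x$ is an exceptional generator of $G_x$.

If no $g_x$ has order $16$ or $24$, then the left side is negative. Otherwise, all $g_x$ have the same order, by Lemma~\ref{SS:list}(b). Then $2$ is an integer multiple of $41/256$ or of $113/3456$, which is absurd.
\end{proof}

\section{Crepant Resolutions}\label{S:crepant}

\subsection{}\label{SS:standard}
The Theorem rests on the following description of the isotropy groups.

\begin{prop}
If $\Gamma$ is admissible, then all its isotropy groups are standard.
\end{prop}

The proof occupies \S\S\ref{SS:juniors}--\ref{SS:end}. We use induction on $n$, the case $n<3$ being trivial. By Lemma~\ref{SS:restriction}, we may assume:
\begin{equation}\label{E:ind}
\begin{minipage}{0.82\textwidth}
Every finite subgroup of $\Gamma$ whose support is not $V$ lies in a standard isotropy group with the same support.
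\end{minipage}
\end{equation}
In particular, an element of finite order with eigenvalue $1$ has order dividing $21$, and every involution in $\Gamma$ has linear part $-1$.

\subsection{Junior elements}\label{SS:juniors}

\begin{lem}
A junior element of an isotropy group is basic, or it has type $\frac16(1,1,1,3)$ or $\frac16(1,1,1,1,1,1)$.
\end{lem}

\begin{proof}
Suppose that there is an exceptional element. Then there is no basic one, by Lemma~\ref{SS:list}(b), and \eqref{E:ind} shows that all isotropy groups are fixed-point-free. This contradicts Proposition~\ref{SS:four}.

Now let $g$ be junior. If $g$ has eigenvalue $1$, it is basic by \eqref{E:ind}. If $\gen g$ is fixed-point-free, Lemma~\ref{SS:list}(a) applies. So assume that $g$ does not have eigenvalue $1$, but some power $y\neq1$ of $g$ does. The orders of all eigenvalues of $g$ have the same $2$-part, since the only possible involution is $-1$.

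The pointwise stabilizer $S$ of the fixed locus of $y$ is standard with support $[y]$, and $g$ normalizes $S$. If $g$ moved a block of $S$, then its age would be at least $3/2$, by \S\ref{SS:notation}. So $g$ stabilizes each block $U$. The age of $g$ on $U$ is less than $1$, because $U\ne V$.

Suppose that $y$ has order $7$ on $U$. Then $U\cap\QQ\Lambda$ is one-dimensional over $\QQ(\zeta)$, and $g$ acts on it as a root of unity of order $7$ or $14$. Its age on $U$ is $1$, $2$ or $3/2$, which is impossible.

So $y$ is the scalar $\omega^{\pm1}$ on $U$. The eigenvalues of $g$ on $U$ have orders divisible by $3$, and they are the roots of a cubic over $\QQ(\omega)$. Since their $2$-parts agree, they all have order $3$, all have order $6$, or are conjugates of order $9$ or $18$. The only case with age less than $1$ is the scalar $e^{2\pi i/6}$.

This applies to every non-identity power of $g$ with eigenvalue $1$. It cannot apply to $g^6$, and so $g^6=1$. The remaining eigenvalues have order $2$ or $6$ and contribute $1/2$ to the age. As $\gen g$ is not fixed-point-free, $g$ has type $\frac16(1,1,1,3)$.
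\end{proof}

\subsection{Pairs of basic elements}\label{SS:pairs}
Recall that two orthogonal projections $P,P'$ decompose $V$ into an orthogonal sum of invariant lines and irreducible planes. On each of the planes, both have rank $1$ and $t=\tr PP'$ lies strictly between $0$ and $1$.

\begin{lem}
Let $\gamma,\delta\in\Gamma$ be basic of the same order $p$, with linear parts $g,h$.
\begin{enumerate}
\item[(a)] Let $p=3$ and $gh\neq hg$. Then $n=6$ and $-1\in G$. The projections onto $[g]$ and $[h]$ decompose $V$ into three planes with the same value $t\in\{1/3,2/3\}$.
\item[(b)] Suppose that $\gamma,\delta$ have a common fixed point, and that $gh=hg$ if $p=3$. Then $\gen g=\gen h$ or $[g]\perp[h]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) There is at least one irreducible plane. On it, $g$ and $h$ induce rotations of order $3$ of the Riemann sphere, and the cosine of the angle between their axes is $2t-1$. They generate a tetrahedral or icosahedral group; so $2t-1\in\{\pm1/3,\pm\sqrt5/3\}$.

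The eigenvalues of $gh$ on the plane are $\omega e^{\pm i\psi}$ with $2\cos\psi=2-3t$. Thus $\psi=\pi/3$ or $\pi/2$ for $t=1/3$ or $2/3$, and $\psi\in\{\pi/5,3\pi/5\}$ otherwise. Accordingly, $(gh)^3$ has order $2$, $4$ or $10$ on the plane. It is trivial on the invariant lines.

By Lemma~\ref{SS:sums}, $\gamma\delta$ has finite order. Now \eqref{E:ind} shows that there are no lines, so that $n=6$, and that $(gh)^3$ has the same order on all three planes. If this order is $10$, then all eigenvalues of $gh$ have order $30$, contrary to \eqref{E:rational}. This proves (a).

(b) Let $p=3$ and $e=\dim([g]\cap[h])$. If $e\in\{1,2\}$, then $gh^{-1}$ has eigenvalue $1$, and it has eigenvalue $\omega$ with multiplicity $3-e$. This contradicts \eqref{E:ind}. So $g=h$ or $[g]\perp[h]$.

Now let $p=7$ and $L=\gen{g,h}$. By \eqref{E:ind}, we may assume that $[L]=V$. Then $n\le6$ and $\QQ\Lambda=\Lambda(K)$ for $K=\QQ(\sqrt{-7})$. So there is no basic element of order $3$, and \eqref{E:ind} implies that the Sylow $q$-subgroups of $L$ are fixed-point-free for $q\neq7$. Since $\Phi_{q^a}$ is irreducible over $K$, an element of order $q^a$ can exist only if $\phi(q^a)$ divides $n$. Hence these Sylow subgroups are cyclic or generalized quaternion of order at most $16$, and they have no automorphism of order $7$. For $n=6$, the $7'$-part of $|L|$ divides $72$.

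Let $P$ be a Sylow $7$-subgroup of $L$ containing $g$. It is abelian, since $n<7$. Its nontrivial irreducible constituents over $K$ have degree $3$ and image of order $7$. So $P=\gen g$, or $n=6$ and $P$ is standard with two blocks. It suffices to show that $P$ is normal in $L$.

An element of $N_L(P)$ that stabilizes a block induces an automorphism of order $1$ or $3$ on the corresponding factor of $P$, because it preserves eigenvalues. If order $3$ occurred, then some $3$-element $u$ would permute the three eigenlines in this block cyclically. On the block, $u^3$ would be a scalar in $K$, hence trivial. So $u$ would have eigenvalue $1$, which is impossible. Thus $[N_L(P):C_L(P)]\le2$.

If the index is $1$, then $L$ has a normal $7$-complement, by Burnside's transfer theorem. For each $q$, the group $P$ normalizes a Sylow $q$-subgroup of the complement, and hence centralizes it. So $P$ is normal. If the index is $2$, then $n=6$ and $-1\in C_L(P)$. Hence $[L:N_L(P)]$ divides $18$. This number is congruent to $1$ modulo $7$, and so it equals $1$.
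\end{proof}

\subsection{Proof of Proposition~\ref{SS:standard}}\label{SS:end}
Suppose that some isotropy group is not standard. By Lemmas~\ref{SS:scalars}, \ref{SS:juniors} and \ref{SS:pairs}(b), any such group contains an element of type $\frac16(1,1,1,3)$, the scalar $e^{2\pi i/6}$ with $n=6$, or two non-commuting basic elements of order $3$. In each case, $n\in\{4,6\}$ and $-1\in G$, and the group contains that scalar or a basic element of order $3$.

The element $-1$ has $4^n$ fixed points on $T$. Their isotropy groups have even order, and so they are not standard. By \eqref{E:fix}, the scalar $e^{2\pi i/6}$ fixes at most one of these points. A basic element $g$ of order $3$ fixes at most $|\det(1+g)|^2=4^{n-3}$ of them. So the set $\mathcal B\subseteq G$ of linear parts of basic elements of order $3$ has at least $64$ members.

If $n=4$, then the members of $\mathcal B$ commute, by Lemma~\ref{SS:pairs}(a). Diagonalizing them simultaneously, we get $|\mathcal B|\le4$.

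Let $n=6$ and let $g\neq h$ belong to $\mathcal B$. If they commute, then $[g]\perp[h]$, because Lemma~\ref{SS:sums} and \eqref{E:ind} exclude $\dim([g]+[h])\in\{4,5\}$. Let $\sigma_g$ be the involution that is $1$ on $[g]$ and $-1$ on $[g]^\perp$. Together with Lemma~\ref{SS:pairs}(a), we find that in all cases
$$
\tfrac12(\sigma_g\sigma_h+\sigma_h\sigma_g)=c\cdot\mathrm{Id}\qquad\text{with }c\in\{-1,-\tfrac13,\tfrac13\}.
$$
The left side therefore defines an inner product on the real span of the $\sigma_g$. An orthonormal basis consists of anticommuting involutions. Four of them would make $V$ a module over the algebra of complex $4\times4$ matrices, which is impossible for $n=6$. So the $\sigma_g$ are unit vectors in $\RR^3$ with mutual angles greater than $60^\circ$, and $|\mathcal B|\le12$.

Both cases contradict $|\mathcal B|\ge64$. \qed

\subsection{Proof of the Theorem}\label{SS:theorem}
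Lemma~\ref{SS:necessary} gives (a) $\Rightarrow$ (b). The germ of a quotient by a group without reflections determines this group up to conjugacy \cite{prill}; so (c) $\Rightarrow$ (b). Now assume (b). Then $\Gamma$ is admissible and all isotropy groups are standard. We will deduce (c) and (a).

Let $\gamma,\delta\in\Gamma$ be basic, with linear parts $g,h$ and with $[g]\neq[h]$. We claim that $[g]\perp[h]$. By Lemma~\ref{SS:scalars}, we may assume that the orders agree. By Lemma~\ref{SS:sums}, $[g]+[h]$ is the support of an element of a standard group. Its dimension is thus divisible by $3$, and so $[g]\cap[h]=0$. It follows that $V^g+V^h=V$, and the fixed affine subspaces of $\gamma$ and $\delta$ meet. So both elements lie in one standard group, which proves the claim.

Let $U_1,\dots,U_r$ be the distinct supports of basic elements, and write
$$
V=W\oplus U_1\oplus\dots\oplus U_r
$$
as an orthogonal sum. Let $N_i\le\Gamma_{U_i}$ be generated by the basic elements with support $U_i$; these all have the same order $p_i$. The translations in $N_i$ form a lattice $\Lambda_i$ in $U_i$, because they include $(g-1)\Lambda$ for each such element $g$.

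We show that $L=N_i/\Lambda_i$ is cyclic of order $p_i$. This is clear for $p_i=3$. Let $p_i=7$ and let $g\in L$ be basic. Its centralizer consists of roots of unity in $\QQ[g]\cong\QQ(\zeta)$ of determinant $1$, and so it equals $\gen g$. Hence $\gen g$ is a Sylow subgroup of $L$, and its normalizer has order $7$ or $21$. In the second case, an element of order $3$ permutes the seven fixed points of $g$ on $U_i/\Lambda_i$, and so it fixes one of them. This is impossible, since a standard group with a single block has prime order.

By Burnside's theorem, $\gen g$ now has a normal complement. If the complement were nontrivial, then $g$ would normalize the center $Z\ne1$ of one of its Sylow subgroups. Being of order $7$, the element $g$ would stabilize each of the at most three weight spaces of $Z$, and so it would centralize $Z$. This is a contradiction; hence $L=\gen g$.

Since $\ZZ[\omega]$ and $\ZZ[\zeta]$ are principal ideal domains, it follows that $U_i/N_i\cong X_{p_i}$. The group
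$$
N=(\Lambda\cap W)\times N_1\times\dots\times N_r
$$
is normal of finite index in $\Gamma$, and it contains all isotropy groups. So $\Gamma/N$ acts freely on
$$
V/N\cong W/(\Lambda\cap W)\times X_{p_1}\times\dots\times X_{p_r},
$$
which proves (c).

Finally, the Hilbert scheme of $N_i/\Lambda_i$-clusters on $U_i/\Lambda_i$ is a crepant resolution $Y_i$ of $U_i/N_i$ \cite{bkr}. This construction is functorial, and $\Gamma$ respects the above product up to a permutation of the factors. So $\Gamma/N$ acts freely on $W/(\Lambda\cap W)\times\prod_i Y_i$, preserving a volume form. The quotient is a crepant resolution of $V/\Gamma$, which proves (a). \qed

\subsection{Proof of the Corollary}\label{SS:corollary}
(a) If a resolution $Y$ is simply connected, then so is $T/G$. Hence the cover in the Theorem is trivial and $T_0$ is a point. The volume form of each factor induces a nonzero holomorphic $3$-form on $Y$. So $Y$ can be Calabi--Yau only if $n=3$.

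(b) The reduction to (a) is known; see \cite{sbw,gachet}. By the base point free theorem, a multiple of $D$ is the pullback of a very ample divisor $A$ under a birational morphism $Y\to X$. Here $X$ has canonical singularities and trivial canonical class. Let $S\subseteq X$ be the intersection of $n-2$ general members of $|A|$. Up to a positive factor, $c_2(Y)\cdot D^{n-2}$ is the sum of the orbifold Chern number $\hat c_2(X)\cdot A^{n-2}$, which is non-negative, and a positive term for each singular point of $S$ \cite{sbw,lutaji}.

Thus $c_2(Y)\cdot D^{n-2}\ge0$. If equality holds, then $X$ is smooth in codimension $2$ and $c_2(X)\cdot A^{n-2}=0$. By \cite[Theorem 1.17]{gkp}, such an $X$ is the quotient of an abelian variety by a finite group acting freely in codimension $2$. This contradicts (a). \qed

\subsection{Remarks and examples}

\subsubsection{Fixed loci of codimension two}
The hypothesis on the codimension cannot be dropped. Let $E$ be an elliptic curve. The quotient of $E^n$ by the group of even sign changes has a Calabi--Yau resolution for every $n\ge3$ \cite{cynkhulek}.

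\subsubsection{The role of the lattice}
The singularity $\frac14(1,1,1,1)$ has a crepant resolution, so no local argument excludes it. The quotient $(\CC/\ZZ[i])^4/\gen i$ has $16$ points of this kind. It also has $120$ points of type $\frac12(1,1,1,1)$, whose isotropy groups contain no junior element. These supply the positive terms that \eqref{E:lefschetz} requires:
$$
16\cdot\left(-\tfrac7{64}\right)+120\cdot\tfrac1{32}=2 .
$$

\subsubsection{The \'etale cover}
The cover in part (c) of the Theorem is needed already for $n=3$, since $X_3$ has nontrivial free quotients with trivial canonical class \cite{os}.

\end{document}
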